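# Quantum integrable systems and Hilbert schemes of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vanhaecke attached to two polynomials $F(x,y)$ and $\varphi(x,y)$ a polynomial integrable system on $\mathbb R^{2d}$, with $\varphi$ giving the Poisson bracket and $F$ the Hamiltonians. We construct for each $\varphi$ one star product with polynomial coefficients for which these Hamiltonians commute, for every $F$ and without quantum corrections. We then replace the plane by any smooth quasi-projective surface. Every quantization of the surface induces a quantization of its Hilbert scheme of $d$ points. The commuting Hamiltonians which Enriquez–Rubtsov and Babelon–Talon constructed in a skew field are regular for this quantization, collisions of points included. The invariant manifolds deform to flat modules, also when the spectral curve is singular or non-reduced.

**Table of contents**

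1. Introduction
2. The systems and their quantum integrability
3. The geometry of the quantum systems
4. The hyperelliptic case

## 1. Introduction

Separation of variables, as practised by Jacobi and Stäckel, turns $d$ points on a plane curve into $d$ Hamiltonians in involution. The formulas have denominators, which vanish when points collide. Vanhaecke [V1] showed that in suitable coordinates these denominators disappear, from the Hamiltonians and from an infinite family of Poisson brackets; see also [V2], [BM]. His phase space is an open subset of the Hilbert scheme of the plane (see [LD]). Bottacin [Bo], extending work of Beauville [B], constructed Poisson structures and integrable systems on the Hilbert schemes of arbitrary Poisson surfaces.

Quantum separation of variables goes back to Sklyanin [Sk]. The most general result is due to Enriquez and Rubtsov [ER] and to Babelon and Talon [BT]: the Hamiltonians still commute when the surface is replaced by a noncommutative algebra. This result is birational. The Hamiltonians live in a skew field, and no algebra of regular observables containing them is provided.

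Regular quantizations are known for particular surfaces or Hamiltonians. Examples are quadratic Stäckel systems [BDSS], affine hyperelliptic Jacobians [Sm], Coulomb branches [BFN], [BF], and the Hilbert scheme of the symplectic plane [KR]. Rains [R] deforms symmetric powers of rational surfaces and gives partial results for their Hilbert schemes. The general theorems of [K] and [Y] quantize Poisson structures, but do not provide commuting Hamiltonians.

The present paper removes the denominators from the quantum theory, for all brackets, curves and surfaces.

*1.1 The classical systems*

View $\mathbb R^{2d}$ as the space of pairs $u(\lambda)=\lambda^d+u_1\lambda^{d-1}+\dots+u_d$ and $v(\lambda)=v_1\lambda^{d-1}+\dots+v_d$, and put $u_0=1$. The bracket of [V1] is given by $\{u_i,u_j\}_d^\varphi=\{v_i,v_j\}_d^\varphi=0$ and

$$\{u_m,v(\lambda)\}_d^\varphi=\varphi(\lambda,v(\lambda))\sum_{k<m}u_k\lambda^{m-1-k}\bmod u(\lambda).\tag{1}$$

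The Hamiltonians are defined by

$$H_1^F\lambda^{d-1}+\dots+H_d^F=F(\lambda,v(\lambda))\bmod u(\lambda).\tag{2}$$

The main theorem of [V1] says that they are in involution for every $\varphi$, and independent if $F$ depends on $y$.

*1.2 Star products on $\mathbb R^{2d}$*

In Section 2 we construct a star product $\star$, which quantizes (1) and does not depend on $F$, such that

$$H_i^F\star H_j^F=H_j^F\star H_i^F\qquad\text{for all }F,\ i,\ j$$

(Theorem 5). The involutivity in [V1] is the coefficient of $\hbar$ in this identity.

*1.3 The geometry of the systems*

In Section 3 we extend the symmetric power of any quantized surface $S$ to a quantization of the whole Hilbert scheme $S^{[d]}$ (Theorem 7). The systems of Beauville and Bottacin then have regular commuting quantum Hamiltonians (Theorem 10). The necessary data on $S$ exist for affine, rational and K3 surfaces (Proposition 11). Theorem 12 quantizes the description of the invariant manifolds as symmetric products of curves, without a smoothness assumption.

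*1.4 The hyperelliptic case*

Our quantizations are formal in $\hbar$, and spectral questions are not addressed. When $\varphi$ has degree at most one in $y$, however, $\hbar$ can be given any value. We show this in Section 4, where the Hamiltonians for $F=y^2+f(x)$ are written out.

## 2. The systems and their quantum integrability

### 2.1. Notation

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. A *quantization* of a commutative $\mathbb K$-algebra $B$ is an $\hbar$-adically complete, $\hbar$-torsion-free $\mathbb K[[\hbar]]$-algebra $A$ with $A/\hbar A=B$. The image $\bar a\in B$ of $a\in A$ is its *symbol*. The symbol of $\hbar^{-1}[a,b]$ defines a Poisson bracket on $B$. A square matrix over $A$ is invertible if and only if its symbol is.

Let $A$ quantize the coordinate ring $B$ of a smooth, geometrically irreducible affine surface $S$. Localize the completed tensor power $A^{\hat\otimes d}$, modulo each power of $\hbar$, at all elements with non-zero symbol. This gives a quantization $R$ of the field $\mathbb K(S^d)$ [ER, Section 3.1]. We write $a^{(j)}\in R$ for the copy of $a\in A$ in the $j$-th factor. Copies in different factors commute, and $[R,R]\subset\hbar R$.

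Subalgebras of $R$ are taken over $\mathbb K[[\hbar]]$, and closures are $\hbar$-adic. A subalgebra $T$ is *saturated* if $T\cap\hbar R=\hbar T$. A closed saturated subalgebra is a quantization of its algebra of symbols. Successive approximation gives the following fact.

$(*)$ *If $T\subset T'$ are subalgebras with the same symbols, $T$ is closed and $T'$ is saturated, then $T=T'$.*

A *frame* is a tuple $e=(e_1,\dots,e_d)\in A^d$ with linearly independent symbols. The matrix $M=(e_i^{(j)})$, with row index $j$, is then invertible over $R$. So for $a\in A$ there are unique elements $h_i(a)=h_i^e(a)\in R$ such that

$$a^{(j)}=\sum_i e_i^{(j)}h_i(a),\qquad j=1,\dots,d.\tag{3}$$

We write $h(a)$ for the column $(h_i(a))_i$. Part (2) of the next lemma is the theorem of [ER] and [BT].

**Lemma 1.** *(1) The map $h$ is $\mathbb K[[\hbar]]$-linear, $h_i(e_l)=\delta_{il}$, and $h(ab)=L(a)h(b)$, where $L\colon A\to\mathrm{Mat}_d(R)$ is the algebra homomorphism with entries $L(a)_{il}=h_i(ae_l)$.*

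*(2) For each $a\in A$ the elements $h_1(a),\dots,h_d(a)$ commute.*

*Proof.* For (1), take $L(a)=M^{-1}\mathrm{diag}(a^{(j)})M$. For (2), put $h_i=h_i(a)$ and let $j\ne m$. By (3),

$$\sum_{i,l}e_i^{(j)}e_l^{(m)}h_lh_i=\sum_ie_i^{(j)}a^{(m)}h_i=a^{(m)}a^{(j)}.$$

Subtracting the same identity with $j$ and $m$ exchanged gives

$$\sum_{i<l}\big(e_i^{(j)}e_l^{(m)}-e_l^{(j)}e_i^{(m)}\big)[h_l,h_i]=0,\qquad j<m.$$

The matrix of this linear system has the invertible symbol $\Lambda^2\bar M$. ∎

**Lemma 2.** *Let $x\in A$ have non-constant symbol, and let $e=(x^{d-1},\dots,x,1)$. Put $x_j=x^{(j)}$ and $\hat u(\lambda)=\prod_j(\lambda-x_j)=\sum_m\hat u_m\lambda^{d-m}$. Then for $1\le m\le d$ we have $\hat u_m=-h_m(x^d)$ and*

$$[\hat u_m,h_i(a)]=\sum_{k<m}\hat u_k\,h_i\big(x^{m-1-k}[a,x]\big).\tag{4}$$

*Proof.* The first claim follows from $\hat u(x_j)=0$. We have $h_i(a)=\sum_j\ell_{ij}a^{(j)}$, where the entries $\ell_{ij}$ of $M^{-1}$ lie in the commutative subfield $\mathbb K(x_1,\dots,x_d)$ of $R$. Moreover

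$$[\hat u(\lambda),a^{(j)}]=\prod_{l\ne j}(\lambda-x_l)\,[a,x]^{(j)}=\sum_{m}\lambda^{d-m}\sum_{k<m}\hat u_k\,x_j^{m-1-k}[a,x]^{(j)}.$$

Multiply on the left by $\ell_{ij}$ and sum over $j$. ∎

### 2.2. The quantization of the brackets $\{\cdot\,,\cdot\}_d^\varphi$

Fix $\varphi\in\mathbb K[x,y]$. Let $A$ be the complete algebra generated by $x$ and $y$ with the relation

$$yx-xy=\hbar\,\varphi(x,y),$$

where polynomials are always read with $x$ to the left of $y$. The rewriting rule $yx\to xy+\hbar\varphi$ has no overlaps and terminates modulo each power of $\hbar$. By the diamond lemma [Be], the monomials $x^my^n$ form a topological basis of $A$. So $A$ quantizes the bracket $\{y,x\}=\varphi$.

We use the frame of Lemma 2 and put $\hat v_i=h_i(y)$. The $\hat u_i$ commute with each other, and so do the $\hat v_i$, by Lemma 1. Their symbols are the coordinates $u_i,v_i$, because $u(\lambda)$ vanishes at the $x_j$ and $v(\lambda)$ interpolates the points $(x_j,y_j)$. These are algebraically independent. Hence the continuous linear map

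$$N\colon\mathbb K[u,v][[\hbar]]\to R,\qquad N\big(f(u)g(v)\big)=f(\hat u)g(\hat v),$$

is injective, and its image $Q$ is closed and satisfies $Q\cap\hbar R=\hbar Q$.

We need a quantum version of the substitution $y=v(x)$. Let $A'$ be the completion of $A[v_1,\dots,v_d]$, the $v_i$ being central indeterminates. Put $w=v(x)$ and $\eta=y-w$. Then

$$A'=\mathbb K[x,v][[\hbar]]\oplus A'\eta,$$

because modulo $\hbar$ this is Euclidean division by $y-v(x)$. Let $W=A'/A'\eta$, and let $\psi\in W$ be the class of $1$. For $a\in A$, define $a_v(x)\in\mathbb K[x,v][[\hbar]]$ by $a\psi=a_v(x)\psi$. Its symbol is $\bar a(x,v(x))$.

**Lemma 3.** *For every $a\in A$,*

$$\sum_ih_i(a)\lambda^{d-i}=N\big(a_v(\lambda)\bmod u(\lambda)\big).\tag{5}$$

*In particular $h_i(a)\in Q$.*

*Proof.* Consider the continuous linear map $A'\to R$ given by $b\,g(v)\mapsto b^{(j)}g(\hat v)$ for $b\in A$. It sends $b\,g(v)\eta$ to

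$$b^{(j)}\Big(y^{(j)}-\sum_ix_j^{d-i}\hat v_i\Big)g(\hat v),$$

which is zero by (3). So it kills $A'\eta$. If $a_v(x)=\sum_nx^ng_n(v)$, it follows that $a^{(j)}=\sum_nx_j^ng_n(\hat v)$. Since $\hat u(x_j)=0$, we may replace $x_j^n$ by the value at $x_j$ of $\lambda^n\bmod\hat u(\lambda)$. Comparison with (3) gives (5). ∎

**Proposition 4.** *$Q$ is a subalgebra of $R$, and it quantizes the bracket (1). Its generators satisfy*

$$[\hat u_i,\hat u_j]=[\hat v_i,\hat v_j]=0,\qquad[\hat u_m,\hat v_i]=\hbar\sum_{k<m}\hat u_k\,h_i(x^{m-1-k}\varphi).\tag{6}$$

*The product $P\circ P'=N^{-1}(N(P)N(P'))$ is given, at each order in $\hbar$, by a bidifferential operator with polynomial coefficients.*

*Proof.* The relations (6) follow from Lemmas 1 and 2. By Lemma 3 their right hand sides lie in $\hbar Q$.

Let $T\supset Q$ be the closed subalgebra generated by the $\hat u_i$ and $\hat v_i$. By reordering, every monomial in these generators lies in $Q+\hbar T$. Hence $T\subset Q+\hbar^nR$ implies $T\subset Q+\hbar^{n+1}R$. As $Q$ is closed, $T=Q$. Dividing (6) by $\hbar$ and taking symbols gives (1).

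The operators $D_i=[\,\cdot\,,\hat u_i]$ and $E_i=[\hat v_i,\cdot\,]$ map $Q$ into $\hbar Q$. Right multiplication by $\hat u_i$ is left multiplication by $\hat u_i$ plus $D_i$, and these operators all commute. The analogous statement holds for the $\hat v_i$. Taylor's formula therefore gives, for $q\in Q$,

$$q\,f(\hat u)=\sum_\alpha\frac{1}{\alpha!}\,\partial^\alpha f(\hat u)\,D^\alpha q,\qquad g(\hat v)\,q=\sum_\beta\frac{1}{\beta!}\,(E^\beta q)\,\partial^\beta g(\hat v).$$

Modulo $\hbar^n$ only terms with $|\alpha|,|\beta|<n$ remain. Apply the first formula to $q=g(\hat v)$. The element $D^\alpha g(\hat v)$ is a linear combination of the $\hat u^{\alpha-\gamma}g(\hat v)\hat u^\gamma$, and the second formula applies to $g(\hat v)\hat u^\gamma$. We obtain

$$g(\hat v)f(\hat u)\equiv\sum_{|\alpha|,|\beta|<n}\partial^\alpha f(\hat u)\,N(b_{\alpha\beta})\,\partial^\beta g(\hat v)\pmod{\hbar^n},$$

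with $b_{\alpha\beta}$ independent of $f$ and $g$. Thus $P\circ P'\equiv\sum b_{\alpha\beta}\,\partial_v^\beta P\,\partial_u^\alpha P'$ modulo $\hbar^n$. ∎

### 2.3. Polynomials which commute for a star product

By a *star product* we mean an associative product $P\star P'=PP'+\sum_{n\ge1}\hbar^nC_n(P,P')$ with unit $1$, in which the $C_n$ are bidifferential operators.

**Theorem 5.** *For every $d\ge1$ and $\varphi\in\mathbb K[x,y]$ there is a star product on $\mathbb K^{2d}$, with polynomial coefficients, such that*

$$P\star P'-P'\star P=\hbar\{P,P'\}_d^\varphi+O(\hbar^2)$$

*and such that, for every $F\in\mathbb K[x,y]$, the polynomials (2) satisfy*

$$H_i^F\star H_j^F=H_j^F\star H_i^F,\qquad1\le i,j\le d.$$

Lemmas 1 and 3 provide commuting Hamiltonians which differ from (2) by corrections. The following key lemma shows that these corrections depend on $F$ in a universal way.

**Lemma 6.** *There are elements $c_n(\lambda)\in\hbar^{\lceil n/2\rceil}\mathbb K[\lambda,v][[\hbar]]$, independent of $F$, with $c_0=1$ and $c_1=0$, such that*

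$$F_v(\lambda)=\sum_{n\ge0}\frac{c_n(\lambda)}{n!}\,\frac{\partial^nF}{\partial y^n}(\lambda,v(\lambda)).$$

*Proof.* Put $t_n=\sum_k\binom nk(-w)^{n-k}y^k\in A'$, and define $c_n$ by $t_n\psi=c_n(x)\psi$. Then $c_0=1$ and $c_1=0$. We have

$$F=\sum_n\frac1{n!}\,\partial_y^nF(x,w)\,t_n$$

in $A'$. Indeed, on both sides all powers of $y$ stand on the right, so this is the commutative Taylor formula. Applying it to $\psi$ gives the stated expansion.

To bound the order of $c_n$, note that

$$t_{n+1}=t_ny-wt_n=[t_n,w]+t_n\eta.$$

So $t_n$ is a sum of terms obtained from $1$ by applying, in some order, $p$ times the operation $t\mapsto[t,w]$ and $n-p$ times the operation $t\mapsto t\eta$. Such a term lies in $\hbar^pA'$. Also $\eta W\subset\hbar W$, because $\eta b\psi=[\eta,b]\psi$ for $b\in A'$. Hence the same term maps $W$ into $\hbar^{n-p}W$. Finally $\max(p,n-p)\ge\lceil n/2\rceil$. ∎

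*Proof of Theorem 5.* Write $c_n(\lambda)\bmod u(\lambda)=\sum_ic_{n,i}(u,v)\lambda^{d-i}$ and define

$$G=1+\sum_{n\ge2}\frac1{n!}\sum_{i=1}^dc_{n,i}\,\frac{\partial^n}{\partial v_i\,\partial v_d^{\,n-1}}.$$

By Lemma 6, $G=1+O(\hbar)$ is a series of differential operators with polynomial coefficients. So is $G^{-1}$, and $G(1)=1$.

Differentiation in $v$ commutes with reduction modulo $u(\lambda)$, so

$$\frac{\partial^n}{\partial v_i\,\partial v_d^{\,n-1}}\big(F(\lambda,v(\lambda))\bmod u(\lambda)\big)=\lambda^{d-i}\,\partial_y^nF(\lambda,v(\lambda))\bmod u(\lambda).$$

By Lemma 6, $G$ therefore maps $F(\lambda,v(\lambda))\bmod u(\lambda)$ to $F_v(\lambda)\bmod u(\lambda)$. By Lemma 3 this means that

$$NG(H_i^F)=h_i(F)\qquad\text{for all }F\text{ and }i.$$

Put $P\star P'=G^{-1}(GP\circ GP')$. By Proposition 4 this is a star product which quantizes (1), and $NG$ is an algebra isomorphism from it onto $Q$. The $h_i(F)$ commute by Lemma 1. ∎

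*Amplification 1.* Polarization in $F$ gives $[H_i^F,H_j^{F'}]_\star=[H_j^F,H_i^{F'}]_\star$ for any two polynomials $F$ and $F'$. Since $u_i=-H_i^{x^d}$ and $v_i=H_i^y$, the identities $\{u_i,H_j\}=\{u_j,H_i\}$ and $\{v_i,H_j\}=\{v_j,H_i\}$ of [V1] also hold exactly for $\star$-commutators.

## 3. The geometry of the quantum systems

From now on $\mathbb K=\mathbb C$, until the end of this section, and $S$ is a smooth irreducible quasi-projective surface. A *quantization* of a variety $X$ is a Zariski sheaf $\mathcal A$ of complete, $\hbar$-torsion-free $\mathbb C[[\hbar]]$-algebras with $\mathcal A/\hbar\mathcal A=\mathcal O_X$. Its sections over an affine open set quantize the coordinate ring. Passing to a principal open subset amounts to completed localization [Y2].

We fix a quantization $\mathcal A$ of $S$. The algebra $R$ of Section 2.1 is then the same for all non-empty affine open sets $S'\subset S$.

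### 3.1. The Hilbert scheme and its charts

We use three classical facts.

**(H1)** The Hilbert scheme $S^{[d]}$ is smooth and irreducible of dimension $2d$ [F].

**(H2)** Let $S'=\operatorname{Spec}B$ be open in $S$, and let $e$ be a frame in $A=\mathcal A(S')$. The subschemes $Z\subset S'$ for which $\bar e_1,\dots,\bar e_d$ is a basis of $\mathcal O(Z)$ form an affine open set $U_e$. For a commutative algebra $C$, its $C$-points are the ideals of $B\otimes C$ whose quotient is free on the $\bar e_i$. The ring $\mathcal O(U_e)$ is generated by the coordinates of the $b|_Z$, $b\in B$, in this basis. The sets $U_e$ cover $S^{[d]}$. See [GLS].

**(H3)** The subschemes of length $m$ supported at a given point form a variety of dimension $m-1$ [Br].

By (3), the coordinates in (H2) are the symbols of the $h_i(a)$. By (H3), the subschemes supported at $d-2$ or fewer points have codimension at least two in $S^{[d]}$. Also by (H3), the subschemes supported on a given curve form a set of dimension at most $d$.

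The phase space $\mathbb C^{2d}$ of Section 2 is the chart $U_e$ for $S=\mathbb C^2$ and $e=(x^{d-1},\dots,1)$. The pair $(u,v)$ corresponds to the ideal $(u(x),y-v(x))$.

### 3.2. The quantization of $S^{[d]}$

**Theorem 7.** *There is a quantization $\mathcal Q$ of $S^{[d]}$, contained in the constant sheaf $R$, such that for every frame $e$ the algebra $\mathcal Q(U_e)$ is the closed subalgebra generated by the $h_i^e(a)$. Its Poisson bracket is the one induced by the product bracket on $S^d$, that is, Bottacin's. If $S$ is affine and $A=\mathcal A(S)$, then $\mathcal Q(S^{[d]})=(A^{\hat\otimes d})^{S_d}$.*

The difficulty is to show that the algebra generated by the $h_i(a)$ is saturated, so that repeated commutators create no poles. We prove this in codimension one and extend by normality. Such a reduction to codimension one is familiar from the theory of Coulomb branches [BFN].

Let $z$ be a point of the scheme $S^{[d]}$, not necessarily closed, with local ring $\mathcal O_z\subset\mathbb C(S^d)$. Choose a frame with $z\in U_e$. Let $T_z$ be the smallest subalgebra of $R$ which contains all $h_i^e(a)$, and which contains the inverse of each of its elements whose symbol is a unit of $\mathcal O_z$. Let $Q_z$ be its closure.

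By (H2), both algebras have $\mathcal O_z$ as their algebra of symbols. Both are local rings, whose units are the elements with invertible symbol. By Gaussian elimination, a matrix over either ring is invertible as soon as its symbol is invertible over $\mathcal O_z$.

**Lemma 8.** *$Q_z$ depends neither on $e$ nor on $S'$.*

*Proof.* Let $e'$ be a second frame on $S'$ with $z\in U_{e'}$. Then

$$h^{e'}(a)=g^{-1}h^e(a),\qquad g_{il}=h_i^e(e'_l).\tag{7}$$

The symbol of $g$ is invertible at $z$. So $h^{e'}(a)$ has entries in the algebra defined by $e$, and conversely by symmetry.

Next replace $S'$ by a principal open set $\{\bar f\ne0\}$ whose Hilbert scheme contains $z$. The new sections of $\mathcal A$ are limits of sums of elements $f^{-n}a$, and $h(f^{-n}a)=L(f)^{-n}h(a)$. The symbol of $L(f)$ is multiplication by $\bar f$ on $\mathcal O(Z)$, which is invertible at $z$. So $Q_z$ does not change.

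Finally, if two affine open sets contain a given finite set, then so does an open set which is principal in both. ∎

**Lemma 9.** *If $z$ has codimension at most one, then $Q_z$ is saturated.*

*Proof.*

• *Choice of coordinates.* By (H3), the closure of $z$ contains a subscheme $Z$ supported at $d-1$ or $d$ points. Choose an affine $S'\supset Z$. Since jets at finitely many points can be prescribed, there are $x,y\in A$ such that $\bar x$ embeds $Z$ in $\mathbb C$ and $(\bar x,\bar y)$ is étale along $Z$.

Take $e=(x^{d-1},\dots,1)$ and $\hat v_i=h_i(y)$. The map $(\bar x,\bar y)$ identifies an analytic neighbourhood of $Z$ in $S$ with an open subset of $\mathbb C^2$. Hence the symbols $u_i,v_i$ of $\hat u_i,\hat v_i$ are local coordinates on $S^{[d]}$ at $Z$. Their differentials therefore generate $\Omega_{\mathcal O_z/\mathbb C}$.

Put $T=T_z$. By Lemmas 1 and 2, and since $[y,x]\in\hbar A$, all commutators among the $\hat u_i,\hat v_i$ lie in $\hbar T$.

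• *The commutative quotient of $T$.* Let $J$ be the two-sided ideal of $T$ generated by $\hbar$ and all commutators, and let $C=T/J$. We claim that the symbol map $\sigma\colon C\to\mathcal O_z$ is an isomorphism.

By Lemma 1(1), $L$ makes $C^d$ a module over $B\otimes C$. The map $h$ induces a module homomorphism $B\otimes C\to C^d$ which sends the $\bar e_i$ to the standard basis. Its kernel is a $C$-point of $U_e$. This gives a homomorphism $s\colon\mathcal O(U_e)\to C$ which sends the symbol of $h_i(a)$ to the class of $h_i(a)$.

An element of $C$ is a unit when its image under $\sigma$ is. So $s$ extends to $\mathcal O_z$, with $\sigma s=\mathrm{id}$. The preimage of $s(\mathcal O_z)$ in $T$ is a subalgebra with both properties which define $T$, so it equals $T$. Hence $s$ is onto, which proves the claim. In other words,

$$J=T\cap\hbar R.$$

• *The commutator as a biderivation.* Put $J'=\hbar T+J^2+[T,J]$. This is a two-sided ideal, because $t[t',j]=[t',tj]-[t',t]j$. The left and right actions of $T$ on $J/J'$ agree and factor through $T/J=\mathcal O_z$.

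The commutator induces a biderivation $\mathcal O_z\times\mathcal O_z\to J/J'$, whose values generate the module $J/J'$. It vanishes on all pairs taken from the coordinates $u_i,v_i$, so it is zero. Thus

$$J=\hbar T+J^2+[T,J].\tag{8}$$

• *Conclusion.* We show by induction that $J\subset\hbar T+\hbar^nR$ for all $n\ge1$. The case $n=1$ is clear. If it holds for $n$, then $J=\hbar T+(T\cap\hbar^nR)$. Since $[R,R]\subset\hbar R$, both $J^2$ and $[T,J]$ lie in $\hbar T+\hbar^{n+1}R$. By (8), so does $J$.

Now let $q\in Q_z\cap\hbar R$. For each $n$ we have $q\in(T\cap\hbar R)+\hbar^nR\subset\hbar T+\hbar^nR$. So $\hbar^{-1}q$ lies in the closure $Q_z$ of $T$. ∎

*Proof of Theorem 7.* Let $z$ be arbitrary. Let $Q'$ be the intersection of the $Q_{z'}$, over all points $z'$ of codimension at most one which specialize to $z$. A frame for $z$ is a frame for each $z'$, so $Q_z\subset Q'$ by Lemma 8.

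By Lemma 9, $Q'$ is saturated. Its symbols lie in $\bigcap\mathcal O_{z'}$, which equals $\mathcal O_z$ because $S^{[d]}$ is normal. By $(*)$ we get $Q_z=Q'$, so $Q_z$ is saturated.

For a non-empty open set $U$, put

$$\mathcal Q(U)=\bigcap_{z\in U}Q_z.$$

This is a sheaf of closed saturated subalgebras of $R$, and the symbols of $\mathcal Q(U)$ are regular on $U$. If $U$ is a principal open subset of some $U_e$, then by (H2) every regular function on $U$ is such a symbol. Hence $\mathcal Q/\hbar\mathcal Q=\mathcal O_{S^{[d]}}$.

A section of $\varprojlim\mathcal Q/\hbar^n\mathcal Q$ over $U$ is an element of $R$ which lies in $Q_z+\hbar^nR$ for all $n$ and all $z\in U$. It therefore lies in $\mathcal Q(U)$, so $\mathcal Q$ is complete. The description of $\mathcal Q(U_e)$ follows from $(*)$ and (H2). The bracket is the restriction of the bracket defined by $R$.

For the last claim, put

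$$\Delta(a_1,\dots,a_d)=\sum_{\tau\in S_d}\operatorname{sgn}(\tau)\,a_{\tau(1)}^{(1)}\cdots a_{\tau(d)}^{(d)}.$$

The cofactor of $e_i^{(j)}$ in $\Delta(e)$ does not involve the $j$-th tensor factor. Multiplying (3) on the left by it and summing over $j$ gives Cramer's rule

$$h_i(a)=\Delta(e)^{-1}\Delta(e_1,\dots,e_{i-1},a,e_{i+1},\dots,e_d).\tag{9}$$

Since $\sum_i\Delta(e_1,\dots,e_ia,\dots,e_d)=\Delta(e)\sum_ja^{(j)}$, we get $\sum_ja^{(j)}=\sum_ih_i(e_ia)$ in every frame. So the closed subalgebra generated by the sums $\sum_ja^{(j)}$ lies in $\mathcal Q(S^{[d]})$, as well as in $(A^{\hat\otimes d})^{S_d}$. Its symbols fill $(B^{\otimes d})^{S_d}=\mathcal O(S^{[d]})$. By $(*)$ the three algebras coincide. ∎

### 3.3. The Hamiltonians of a linear system

Let $\mathcal L$ be a right $\mathcal A$-module which is locally free of rank one, and put $\bar{\mathcal L}=\mathcal L/\hbar\mathcal L$. Let $s_0,\dots,s_d$ be global sections of $\mathcal L$ with linearly independent symbols. Let $U\subset S^{[d]}$ be the open set of those $Z$ for which $\bar s_1,\dots,\bar s_d$ is a basis of $H^0(Z,\bar{\mathcal L}|_Z)$.

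Each $Z\in U$ lies on a unique curve $\bar s_0-\sum_iH_i(Z)\bar s_i=0$. The functions $H_1,\dots,H_d$ on $U$ are the Hamiltonians of Beauville and Bottacin. They are independent, since by (H3) their level sets have dimension at most $d$.

**Theorem 10.** *The functions $H_1,\dots,H_d$ are the symbols of commuting elements $\hat H_1,\dots,\hat H_d\in\mathcal Q(U)$. In $R$, these elements are the Hamiltonians of Enriquez and Rubtsov, up to sign.*

*Proof.* Every $Z\in U$ lies in an affine open set $S'$ on which $\bar{\mathcal L}$ is trivial. Lift a generator of $\bar{\mathcal L}$ to a generator $t$ of $\mathcal L|_{S'}$. Write $s_0=tF$ and $s_i=te_i$ for $i\ge1$, and put $\hat H_i=h_i^e(F)$.

Changing $t$ multiplies $F$ and all $e_i$ on the left by the same unit, which does not affect the solution of (3). So $\hat H_i\in R$ is independent of $t$ and $S'$. By Theorem 7 it is a section of $\mathcal Q$ over each set $U_e=U\cap S'^{[d]}$, hence over $U$. The $\hat H_i$ commute by Lemma 1, and (9) is the formula of [ER]. ∎

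**Proposition 11.** *Let $S$ carry a Poisson structure and a line bundle $L_0$ with $H^1(S,L_0)=0$. Assume either that $H^1(S,\mathcal O)=H^2(S,\mathcal O)=0$, as for affine surfaces and projective rational surfaces, or that $S$ is a K3 surface and $L_0$ is non-trivial. Then there are a quantization $\mathcal A$ of the Poisson structure and a module $\mathcal L$ with $\bar{\mathcal L}=L_0$, and every section of $L_0$ lifts to $\mathcal L$.*

*Proof.* The successive obstructions to lifting $L_0$ lie in $H^2(S,\mathcal O)$, and those to lifting a section lie in $H^1(S,L_0)$.

In the first case it remains to find $\mathcal A$. By [Y], every Poisson structure on a smooth variety has a twisted quantization, and this comes from a sheaf of algebras when $H^1(\mathcal O)=H^2(\mathcal O)=0$.

For a K3 surface, with tangent sheaf $\Theta$, start from the product $fg+\frac\hbar2\{f,g\}$ modulo $\hbar^2$. Suppose that $\mathcal A$ is given modulo $\hbar^{n+1}$ and $\mathcal L$ modulo $\hbar^n$, with $n\ge1$. Reglue $\mathcal A$ by the automorphisms $1+\hbar^n\xi_{\alpha\beta}$, where $\xi$ is a Čech $1$-cocycle with values in $\Theta$. This changes neither the bracket nor $\mathcal A/\hbar^n\mathcal A$. It changes the obstruction to lifting $\mathcal L$ by $\pm\xi\cup c_1(L_0)$.

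Since $c_1(L_0)\ne0$ in $H^1(S,\Omega^1)$, Serre duality shows that $\xi$ can be chosen to cancel this obstruction. By the Hochschild–Kostant–Rosenberg theorem, the obstructions to extending $\mathcal A$ by one more order lie in $H^0(\Lambda^3\Theta)$, $H^1(\Lambda^2\Theta)$ and $H^2(\Theta)$. All three groups vanish, so the induction continues. ∎

### 3.4. The quantum invariant manifolds

Let $s$ be a global section of $\mathcal L$ with $\bar s\ne0$, and let $\Gamma$ be the curve $\bar s=0$. It may be singular, reducible or non-reduced. Its Hilbert scheme $\Gamma^{[d]}$ is a closed subscheme of $S^{[d]}$, equal to $\mathrm{Sym}^d\Gamma$ when $\Gamma$ is smooth.

Write locally $s=tF$. By (7), and by the argument in the proof of Theorem 10, the left ideals $\sum_i\mathcal Q\,h_i^e(F)$ on the charts $U_e$ glue to a left ideal $\mathcal I_s\subset\mathcal Q$. For $s=s_0-\sum c_is_i$ with constants $c_i$, its restriction to $U$ is generated by the $\hat H_i-c_i$. So $\mathcal Q/\mathcal I_s$ is the module of the joint eigenvalue problem.

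**Theorem 12.** *The module $\mathcal Q/\mathcal I_s$ has no $\hbar$-torsion, and its reduction modulo $\hbar$ is the structure sheaf of $\Gamma^{[d]}$. On each chart it is resolved by the Koszul complex of the commuting elements $h_i^e(F)$.*

*Proof.* By Lemma 1, right multiplication by the $h_i(F)$ defines a Koszul complex of free left $\mathcal Q$-modules on $U_e$. Its reduction modulo $\hbar$ is the Koszul complex of the $d$ equations of $\Gamma^{[d]}\cap U_e$. By (H3) this subscheme has codimension at least $d$ in the smooth variety $U_e$. So on affine open sets the reduced complex is exact in positive degrees.

Lifting order by order, the original complex is exact in positive degrees too. The vanishing of $H_1$ of the reduced complex shows, through the long exact sequence for multiplication by $\hbar$, that $\hbar$ is injective on $H_0=\mathcal Q/\mathcal I_s$. ∎

In the situation of [V1], the invariant manifold is $\mathrm{Sym}^d\Gamma$ minus a divisor along which the vector fields have poles. Theorem 12 quantizes this manifold and extends the resulting module across the divisor.

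We end this section by showing that the systems of Theorem 5 have no further integrals.

**Proposition 13.** *Let $d\ge2$, $\varphi\ne0$ and $F\notin\mathbb C[x]$. Every element of $\mathbb C[u,v][[\hbar]]$ which $\star$-commutes with $H_1^F,\dots,H_d^F$ is a series in $\hbar$ whose coefficients are $\star$-polynomials in the $H_i^F$.*

*Proof.* We first treat the Poisson case; compare the completeness criterion in [V2, Chapter II]. The fibre of $H=(H_i^F)$ over $c$ is an open subset of the Hilbert scheme of the curve $F=\sum c_ix^{d-i}$. It is non-empty, because the curve has points above all but finitely many values of $x$. It has dimension $d$ by (H3). So $H$ is faithfully flat.

Since $x$ and $F$ are algebraically independent and $d\ge2$, Bertini's theorem shows that the general such curve is smooth and irreducible. So the general fibre of $H$ is irreducible, and $\mathbb C(H)$ is algebraically closed in $\mathbb C(u,v)$.

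The bracket is generically non-degenerate, so the $dH_i^F$ generically span a maximal isotropic subspace. A polynomial in involution with all $H_i^F$ is therefore algebraic over $\mathbb C(H)$. It thus lies in $\mathbb C(H)$, and in $\mathbb C[H]$ by faithful flatness.

Now let $P$ $\star$-commute with all $H_i^F$. Its symbol is a polynomial in the $H_i^F$. Subtract the corresponding $\star$-polynomial, divide by $\hbar$, and repeat. ∎

## 4. The hyperelliptic case

We return to the notation of Section 2, and suppose that $\varphi=\varphi_0(x)+\varphi_1(x)y$. This includes the constant, linear and log-canonical brackets.

**Proposition 14.** *The free $\mathbb K[\hbar]$-module $N(\mathbb K[\hbar][u,v])$ is a subalgebra of $Q$, and it contains $h_i(F)$ for every polynomial $F$. So $\hbar$ can be specialized to any value in $\mathbb K$. For $F=y^2+f(x)$, the commuting Hamiltonians are the coefficients of*

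$$N\left(\Big(v(\lambda)v(\mu)+\hbar\varphi_0(\lambda)\frac{v(\mu)-v(\lambda)}{\mu-\lambda}+f(\lambda)\Big)\bmod u(\lambda)\right),\qquad\mu=\lambda+\hbar\varphi_1(\lambda),$$

*where the difference quotient is read as a polynomial in $\lambda$ and $\mu$.*

*Proof.* Put $\tilde x=x+\hbar\varphi_1(x)$, so that $yx=\tilde xy+\hbar\varphi_0(x)$. By induction on the degree, every polynomial $p$ satisfies

$$y\,p(x)=p(\tilde x)\,y+\hbar\varphi_0(x)\,\frac{p(\tilde x)-p(x)}{\tilde x-x}.$$

Together with $y\psi=v(x)\psi$, this shows that $F_v$ is polynomial in $\hbar$ for every $F$. Taking $p=v$ and applying Lemma 3 gives the stated formula.

By Lemma 3, the right hand side of (6) is the image under $N$ of a polynomial of degree at most one in $v$. By induction on the degree of $g$, the product $\hat v_i\,g(\hat u)$ is then the image of an element of $\mathbb K[\hbar][u,v]$ of degree at most one in $v$. So $N(\mathbb K[\hbar][u,v])$ is stable under left multiplication by all generators. ∎

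For $\varphi=1$, the effect of quantization is to replace $v^2$ by the Riccati expression $v^2+\hbar v'$. For $\varphi=y$ it is replaced by $v(\lambda)v(\lambda+\hbar)$, and for $\varphi=xy$ by $v(\lambda)v((1+\hbar)\lambda)$.

*Example.* Let $d=2$ and $\varphi=y$. The non-zero commutators in (6) are

$$[\hat u_1,\hat v_i]=\hbar\hat v_i,\qquad[\hat u_2,\hat v_1]=\hbar\hat v_2,\qquad[\hat u_2,\hat v_2]=\hbar(\hat u_1\hat v_2-\hat u_2\hat v_1).$$

If $f(\lambda)\bmod u(\lambda)=f_1(u)\lambda+f_2(u)$, the commuting Hamiltonians are

$$\hat H_1=2\hat v_1\hat v_2-(\hat u_1-\hbar)\hat v_1^2+f_1(\hat u),\qquad\hat H_2=\hat v_2^2-\hat u_2\hat v_1^2+\hbar\hat v_1\hat v_2+f_2(\hat u).$$

The two terms in $\hbar$ are the corrections which the operator $G$ absorbs in Theorem 5.
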